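\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\mR{\mathbb{R}}
\def\Ric{\mathrm{Ric}}
\def\Scal{\mathrm{Scal}}
\def\di{{\rm d}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}

\begin{document}

\title{Uniqueness of Poincaré--Einstein metrics on conformal products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Poincaré--Einstein warped products whose fibre is a closed Einstein manifold $F^m$ and whose conformal infinity is the product of $F$ with a round sphere $S^d$, where $d,m\ge2$. If $F$ has non-positive scalar curvature, or if $(d-1)(m-4)\ge4$, every such metric is rotationally symmetric and is determined by the radius of the sphere. Exactly one radius is not attained when $F$ has positive scalar curvature, and the topology of the base changes there. No assumption is made on the topology or the symmetries of the base.
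\end{abstract}
\maketitle

\section{Introduction}

A conformal product structure is a Weyl connection with reducible holonomy \cite{bm}. Moroianu and Pilca \cite{mp} proved that on a closed Einstein manifold such a connection is exact, and that the metric is locally a warped product, provided one of the two components of the Lee form is closed. Lee \cite{lee} removed this proviso when both factors are surfaces. These results lead to a problem which, as pointed out in \cite{mp}, is unsolved: the classification of Einstein metrics conformal to Riemannian products. Its main case is that of Einstein warped products \cite{kr,hpw}.

A closed Einstein warped product with negative Einstein constant is a Riemannian product \cite{kk}. For this sign, the problem is therefore naturally posed on compact products \emph{with boundary}, with the Einstein metric complete in the interior. Such metrics are called Poincaré--Einstein, and the conformal class of the boundary is their conformal infinity. We consider the following question: \emph{which Einstein metrics on a conformal product with factor $F$ have conformal infinity $S^d(R)\times F$?} Here $S^d(R)$ is the round sphere of radius $R$.

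When $F$ is a circle, this is the uniqueness problem for static vacuum space-times with negative cosmological constant. If the circle never collapses, the only solution is anti-de Sitter space, by results of Boucher--Gibbons--Horowitz \cite{bgh}, Chruściel--Herzlich \cite{ch}, Wang \cite{w} and Qing \cite{q}. If it may collapse, there are further solutions with the same conformal infinity \cite{hp}. For fibres of dimension $m\ge2$, Böhm \cite{b99} constructed rotationally symmetric examples. Aharony, Urbach and Weiss \cite{auw} studied them, partly numerically, for $F=S^m$, and found that for $d+m\le8$ their number grows without bound near a critical radius. We know of no earlier classification, for $m\ge2$ and arbitrary $R$, which does not assume rotational symmetry. The global uniqueness theorems for Poincaré--Einstein metrics in \cite{lqs,cgq} concern round or almost round conformal infinities.

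Throughout the paper $d,m\ge2$, $n:=d+1$ and $N:=d+m$. We fix a closed connected Einstein manifold $(F^m,g_F)$ with $\Ric=\mu g_F$, scaled so that $\mu=m-1$ if $\mu>0$. A \emph{warped filling} of $S^d(R)\times F$ is a Poincaré--Einstein metric $g+u^2g_F$ with this conformal infinity, where $(B^n,g)$ is a Riemannian manifold and $u$ is a function on $B$. For $\mu>0$ the fibres are allowed to collapse along a boundary of $B$, called the horizon (see Definition \ref{fill}).

\begin{thm}\label{main}
Assume that $\mu\le0$, or that
\begin{equation}\label{dim}
(d-1)(m-4)\ge4.
\end{equation}
Then every warped filling of $S^d(R)\times F$ has the form
$$\di t^2+a(t)^2g_{S^d}+u(t)^2g_F.$$
Moreover, up to isometry:
\begin{enumerate}
\item[$(i)$] If $\mu\le0$, there is exactly one warped filling for every $R>0$. Its base is $\mR^n$.
\item[$(ii)$] If $\mu=m-1$, put $R_c:=\sqrt{(d-1)/(m-1)}$. For $R<R_c$ there is exactly one warped filling, with base $\mR^n$. For $R>R_c$ there is exactly one, with base $[0,\infty)\times S^d$. For $R=R_c$ there is none.
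\end{enumerate}
\end{thm}

Condition \eqref{dim} holds for all $d$ if $m\ge8$, for $d\ge3$ if $m\ge6$, and for $d\ge5$ if $m=5$. For $F=S^m$, the filling thus passes from $\mR^{d+1}\times S^m$ to $S^d\times\mR^{m+1}$ as $R$ crosses $R_c$. The findings of \cite{auw} indicate that some restriction on the dimensions is needed for uniqueness. In the dimensions excluded by \eqref{dim} we obtain the result only for small $R$ (Remark \ref{small}). The classification of closed Einstein warped products is not addressed here.

The proof has three steps.
\begin{itemize}
\item The rotationally symmetric solutions form a path, which for $\mu>0$ passes through a singular cone. Along each of them $|\di u|^2$ is a function $Z(u)$. Sliding along this path, we find a solution with the prescribed conformal infinity such that $|\di u|^2\le Z(u)$ on the unknown filling.
\item The base of this solution is made flat by a conformal factor $\Omega(u)$. On the unknown filling, the scalar curvature of $\Omega(u)^2g$ is a multiple $S(u)$ of $1-|\di u|^2/Z(u)$. The key point is that $S$ is positive (Lemma \ref{sign}). This is where \eqref{dim} is used.
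\item The positive mass theorem then forces $|\di u|^2=Z(u)$.
\end{itemize}
The idea of combining a reference solution, a conformal factor depending on the potential, and the positive mass theorem comes from the theory of static stars \cite{bs,lm}. The doubling across the horizon is due to Bunting and Masood-ul-Alam \cite{bma}. Gradient comparison with model black holes was used by Chruściel and Simon \cite{cs}, and conformal compactification together with the positive mass theorem by Qing \cite{q}. The new ingredients are the sliding argument through the cone and the positivity of $S$.

\section{Preliminaries}

\subsection{Warped fillings}
We write $\Delta$ for the trace of the Hessian.

\begin{defn}\label{fill}
Let $(B^n,g)$ be a connected Riemannian manifold with compact, possibly empty, boundary $\cH$, and let $u\ge0$ be a smooth function with zero set $\cH$. We call $(B,g,u)$ a \emph{warped filling} of $S^d(R)\times F$ if:
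\begin{enumerate}
\item[$(a)$] The metric $g+u^2g_F$ is Einstein with Einstein constant $-N$ on $\{u>0\}\times F$.
\item[$(b)$] Adding a sphere at infinity turns $B$ into a compact manifold $\bar B$. Near this sphere, $v:=1/u$ is a defining function and $\bar g:=v^2g$ is a metric, both of class $C^{2,\gamma}$ for some $\gamma>0$. The induced metric on the sphere is round of radius $R$.
\item[$(c)$] If $\cH\ne\emptyset$, then $\mu=m-1$, $|\di u|=1$ along $\cH$, and $g$ and $u$ extend smoothly to the double of $B$, with $g$ even and $u$ odd.
\end{enumerate}
\end{defn}

For $F=S^m$, condition $(c)$ says that the total space closes up smoothly over $\cH$. For other fibres the total space is singular over $\cH$, but this plays no role below.

\begin{remark}
The metric $v^2(g+u^2g_F)=\bar g+g_F$ is a Riemannian product, so its Levi-Civita connection is a conformal product structure. Conversely, let $v^{-2}(\bar g+g_F)$ be Einstein, where $v$ is any defining function on a compact product $\bar B\times F$. The mixed components of the Hessian of $v$ vanish, so $v$ is the sum of a function on $\bar B$ and a function on $F$. The latter is constant because $v=0$ on the boundary. Hence the metric is a warped product.
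\end{remark}

Put $W:=|\di u|^2$. By \cite[9.106]{besse}, condition $(a)$ is equivalent to
\begin{equation}\label{ein}
\Ric=\frac mu\nabla\di u-Ng,\qquad \Delta u=f(u,W):=Nu+\frac{\mu-(m-1)W}{u}.
\end{equation}
We will use the notation
$$\kappa:=\frac{d-1}{R^2},\qquad p(\kappa):=\frac{(N+d-2)\mu-d\kappa}{(N-1)(N-2)},\qquad u_*:=\sqrt{\max(0,-\mu)/N}.$$
Note that $p$ is strictly decreasing.

\begin{lemma}\label{inf}
Every warped filling has the following properties.
\begin{enumerate}
\item[$(i)$] The sphere at infinity is totally geodesic for $\bar g$, and $|\di v|_{\bar g}=1$ along it.
\item[$(ii)$] The function $P:=W-u^2$ tends uniformly to $p(\kappa)$ at infinity.
\item[$(iii)$] If $\cH=\emptyset$, then $\min u>u_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $P=(|\di v|_{\bar g}^2-1)/v^2$, and the Einstein equation for $v^{-2}(\bar g+g_F)$ reads
$$\overline{\Ric}+(N-1)\frac{\bar\nabla\di v}{v}=\mu\bar g,\qquad NP=\mu+\frac{\bar\Delta v}{v}.$$
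Thus $N(N-1)P=(N+d)\mu-\overline{\Scal}$, and $P$ is continuous up to infinity. At $v=0$ we get $\bar\nabla\di v=0$ and $|\di v|_{\bar g}=1$, proving $(i)$. Let $\nu$ be the unit normal there. L'Hôpital's rule along the gradient of $v$ gives $(N-1)P=\mu-\overline{\Ric}(\nu,\nu)$, and the Gauss equation gives $\overline{\Scal}=d\kappa+2\overline{\Ric}(\nu,\nu)$. These three relations yield $(ii)$.

Statement $(iii)$ is trivial for $\mu\ge0$. For $\mu<0$, \eqref{ein} gives $\Delta u\le N(u^2-u_*^2)/u$. Evaluating at a minimum shows that $u\ge u_*$, whence $\Delta(u-u_*)\le2N(u-u_*)$. Since $u$ is not constant, the strong maximum principle gives $u>u_*$.
\end{proof}

\subsection{The positive mass theorem}
Mean curvatures are taken with respect to the outward normal, so that a Euclidean ball of radius $R$ in $\mR^n$ has mean curvature $d/R$.

\begin{prop}\label{pmt}
Let $X^n$ be compact and connected, with a metric of non-negative scalar curvature which is smooth in the interior and $C^{2,\gamma}$ up to the boundary. Suppose that $\partial X$ consists of a round sphere of radius $R$ and possibly of a second round sphere, of radius $R_-$. Then the mean curvature cannot be both everywhere $>d/R$ on the first sphere and everywhere $>-d/R_-$ on the second.
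\end{prop}

\begin{proof}
Otherwise, attach the exterior of a Euclidean ball to the first sphere and a Euclidean ball to the second. The result is asymptotically flat with mass zero. It has non-negative scalar curvature away from the corners, and the mean curvature from inside $X$ strictly exceeds that from outside along the corners. By \cite[Thm.~1]{miao}, such a manifold has positive mass. This theorem rests on the positive mass theorem, proved in \cite{sy79,sy22}.
\end{proof}

\section{Rotationally symmetric models}

Consider $g=\di t^2+a(t)^2g_k$ and $u=u(t)$, where $g_k$ is a $d$-dimensional metric of constant curvature $k$. Put
$$\xi:=\frac{a'}a,\quad\eta:=\frac{u'}u,\quad H:=d\xi+m\eta,\quad\alpha:=\frac{(d-1)k}{a^2},\quad\beta:=\frac\mu{u^2}.$$
Equations \eqref{ein} become
\begin{gather}
\xi'=N+\alpha-H\xi,\qquad\eta'=N+\beta-H\eta,\label{ode}\\
H^2-d\xi^2-m\eta^2=N(N-1)+d\alpha+m\beta.\label{con}
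\end{gather}
The constraint \eqref{con} is preserved by \eqref{ode}. Together they imply
\begin{equation}\label{ray}
H'=N-d\xi^2-m\eta^2\le N-H^2/N.
\end{equation}
The following solutions will be called \emph{models}.
\begin{itemize}
\item \emph{Ball models}: $k=1$, $a(0)=0$, $a'(0)=1$, $u'(0)=0$ and $u(0)=u_0>u_*$.
\item \emph{Horizon models}, for $\mu=m-1$: $u(0)=0$, $u'(0)=1$, $a'(0)=0$ and $\alpha(0)=\alpha_0\ge1-d$. When $\alpha_0>0$ we normalize $k=1$.
\item The \emph{cone}, for $\mu=m-1$: $k=1$, $a=\sqrt{\frac{d-1}{N-1}}\sinh t$ and $u=\sqrt{\frac{m-1}{N-1}}\sinh t$.
\item \emph{Flat models}, for $\mu\le0$: $k=0$, $u(0)=u_1>u_*$, $\eta(0)>0$ and $H(0)>0$.
\end{itemize}
In the last case $N(N-1)+m\beta>0$ for $u\ge u_1$, so \eqref{con} determines a unique $H>0$ in terms of $(u,\eta)$, and $H\le C(1+\eta)$.

The first two initial value problems are singular. They have unique local solutions, with one of $a,u$ odd and the other even. These solutions depend continuously, with all derivatives, on the initial data, on $\mu$ and on the Einstein constant \cite{ew,b98}.

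\subsection{Behaviour at infinity}

\begin{lemma}\label{asy}
Every model is defined for all $t>0$ and satisfies $\eta>0$ and $(\xi,\eta)\to(1,1)$. Thus $u'^2=Z(u)$ for a function $Z$, called the \emph{profile} of the model. Moreover:
\begin{enumerate}
\item[$(i)$] $u^2\alpha$ has a limit $\kappa_\infty$, with the same sign as $k$, and $Z(u)-u^2\to p(\kappa_\infty)$.
\item[$(ii)$] Suppose that the values of $(\xi,\eta,\alpha,\mu)$ at $u=u_1>0$ of a sequence of models converge to those of a model, with $\eta>0$. Then $\kappa_\infty$ converges, and the profiles converge uniformly on $[u_1,\infty)$.
\item[$(iii)$] The ball models, and the horizon models with $\alpha_0>0$, are warped fillings with $\kappa=\kappa_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
As long as $u$ increases we have $N+\beta>0$, so $\eta$ stays positive by \eqref{ode}. Likewise $\xi$ stays positive in the non-flat models, since $N+\alpha\ge m+1$. In the flat models $H$ cannot vanish, by \eqref{con}. Thus $H>0$ in all cases. By \eqref{ray}, $H$ is bounded away from $t=0$, and $\limsup H\le N$. Rewrite \eqref{con} as
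\begin{equation}\label{con2}
(N-1)\Big(\frac{H^2}N-N\Big)=\frac{dm}N(\xi-\eta)^2+d\alpha+m\beta.
\end{equation}
It follows that $\xi$ and $\eta$ stay bounded, so the solution is global. By \eqref{ode} they have positive lower limits, so $\alpha$ and $\beta$ decay exponentially. Now \eqref{con2} gives $H\to N$ and $\xi-\eta\to0$. The latter decays exponentially, because $(\xi-\eta)'=\alpha-\beta-H(\xi-\eta)$.

The functions $w:=u^{-2}$, $K:=u^2\alpha$, $\delta:=u^2(\xi-\eta)$ and $\eta$ satisfy
\begin{equation}\label{sys}
\begin{aligned}
w'&=-2\eta w,& \delta'&=K-\mu-((N-2)\eta+d\delta w)\delta,\\
K'&=-2K\delta w,& \eta'&=N+\mu w-(N\eta+d\delta w)\eta.
\end{aligned}
\end{equation}
Since $\delta w=\xi-\eta$ is integrable, $K$ has a limit $\kappa_\infty$ with the sign of $k$. Then $\delta\to(\kappa_\infty-\mu)/(N-2)$. The constraint reads
$$N(N-1)(Z-u^2)=dK+m\mu-2d(N-1)\eta\delta-d(d-1)\delta^2w,$$
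and passing to the limit proves $(i)$.

The limit point lies on a line of equilibria of \eqref{sys}, with transverse eigenvalues $-2$, $2-N$ and $-2N$. This line is normally attracting, so nearby orbits remain close for all later times and have nearby limits. This proves $(ii)$.

It also shows that the orbit converges, together with its first two derivatives, at the rate $O(v^{1+\gamma})$ for every $\gamma<1$. In the coordinate $x:=\int_t^\infty v\,\di t$ we have
$$\bar g=\di x^2+(av)^2g_{S^d},\qquad\frac{\di v}{\di x}=\eta,\qquad\frac{\di(av)}{\di x}=-av^2\delta.$$
Hence $v$ and $\bar g$ are $C^{2,\gamma}$ up to $x=0$, and $(iii)$ follows.
\end{proof}

The domain of the profile is $[u_0,\infty)$, $[0,\infty)$, $(0,\infty)$ or $[u_1,\infty)$, according to the type of the model. The cone has profile $u^2+\frac{m-1}{N-1}$ and $\kappa_\infty=m-1$. The horizon model with $\alpha_0=1-d$ is given by $k=-1$, $a=\cosh t$, $u=\sinh t$. It has profile $u^2+1$ and $\kappa_\infty=1-d$.

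\subsection{Limits of models}
The first statement below is due to Böhm \cite{b98,b99}, whose argument we recall.

\begin{lemma}\label{lim}
\begin{enumerate}
\item[$(i)$] Let $\mu=m-1$. The ball models with $u_0\to0$ and the horizon models with $\alpha_0\to\infty$ converge to the cone in $C^1_{\rm loc}(0,\infty)$.
\item[$(ii)$] Let $\mu\le0$ and $u_1>u_*$. There is a sequence of ball models with $u_0\to u_*$ whose values $(\xi,\eta,\alpha)$ at $u=u_1$ converge to the initial values of a flat model.
\item[$(iii)$] For the ball models, $\kappa_\infty\to\infty$ as $u_0\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Put $r:=(a^du^m)^{1/N}$ and $z:=\log(a/u)$, and let a dot stand for $r\,\di/\di t$. The function
$$U(z):=d(d-1)e^{-2mz/N}+m(m-1)e^{2dz/N}$$
is proper and strictly convex, and its minimum is attained at the value of $z$ on the cone. Equations \eqref{ode} and \eqref{con} give
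$$\ddot z+(N-1)r'\dot z+\frac N{2dm}U'(z)=0,\qquad N(N-1)(r'^2-r^2)=E:=\frac{dm}N\dot z^2+U(z).$$
In particular $E$ is non-increasing.

Let $\varepsilon$ be the non-zero one of $a(0)$ and $u(0)$. As $\varepsilon\to0$, the functions $a(\varepsilon t)/\varepsilon$ and $u(\varepsilon t)/\varepsilon$ converge on bounded intervals to the Ricci-flat solution with the same initial values. This solution satisfies the same equations with $r'^2$ in place of $r'^2-r^2$. For it, $r'$ lies between two positive constants and $\int^\infty\di t/r=\infty$, so $E\to\min U$ by LaSalle's principle.

Consequently, for $t_0$ large and then $\varepsilon$ small, the function $E$ of our model is arbitrarily close to $\min U$ on $[\varepsilon t_0,\infty)$, while $r(\varepsilon t_0)=O(\varepsilon)$. Thus $(z,\dot z)$ converges to its value on the cone, and so does $r$, by the equation $N(N-1)(r'^2-r^2)=E$.

$(ii)$ Let $t_1$ and $t_2$ be the times at which $u$ equals $u_1$ and $u_2:=(u_*+u_1)/2$. Then $t_2\to\infty$ as $u_0\to u_*$. For $\mu=0$ this follows by scaling $u$. For $\mu<0$ it follows by continuity, since $u_0=u_*$ gives a global solution with constant $u$.

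By \eqref{ray}, $H\le N\coth t\le2N$ for $t\ge1$. So $\xi$, $\eta$ and, by \eqref{con}, $\alpha$ are uniformly bounded there. From $\xi'\ge N-2N\xi$ we get $\xi\ge1/4$ for $t\ge2$, whence $\alpha(t_1)\to0$. The length of $[t_2,t_1]$ is bounded below, and on this interval $\eta'\ge N+\mu/u_2^2-2N\eta$, with $N+\mu/u_2^2>0$. Thus $\eta(t_1)$ is bounded below, and a subsequence has the required property.

$(iii)$ The pair $(a,u/u_0)$ is the ball model with initial value $1$ for the constant $\mu/u_0^2$. Lemma \ref{asy} and its proof hold for ball models with any real $\mu$. Hence $\kappa_\infty/u_0^2$ has a positive limit.
\end{proof}

\subsection{The flattening factor}
Fix a model with $k=1$ and write $\kappa_\infty=(d-1)/R^2$, so that $a/u\to R$. Put
$$\rho(t):=R\exp\Big(-\int_t^\infty\frac{\di t}a\Big),\qquad\Omega:=\frac\rho a.$$
Then $\Omega^2(\di t^2+a^2g_{S^d})=\di\rho^2+\rho^2g_{S^d}$ is flat. We regard $\Omega$ as a function of $u$. For a ball model, $\Omega$ and $Z$ are smooth up to $u_0$, because they are even in $t$, as is $u$, and $u''(0)>0$. For a horizon model, $\Omega$ is smooth for all $u\in\mR$, and there is a second flattening factor $\Omega_-(u):=\Omega(-u)=\rho(0)^2/(\rho a)$.

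\begin{lemma}\label{sign}
Assume that $\mu\le0$ or that \eqref{dim} holds. There is a function $S$, positive on the interior of the domain of $Z$, such that every solution $(g,u)$ of \eqref{ein} satisfies
$$\Omega(u)^2\,\Scal_{\Omega(u)^2g}=S(u)\Big(1-\frac W{Z(u)}\Big)$$
wherever $u$ lies in this interior. The same holds for $\Omega_-$, with another function $S$.
\end{lemma}

\begin{proof}
Subscripts $u$ denote derivatives. Let $y:=-u\Omega_u/\Omega=(\xi-1/a)/\eta$. For $\Omega_-$, replace $-1/a$ by $1/a$. By \eqref{ein}, $\Scal_g=mf/u-nN$, so
\begin{align*}
\Omega^2\Scal_{\Omega^2g}&=\Scal_g-2d\Delta\log\Omega-d(d-1)|\di\log\Omega|^2\\
&=S+\frac W{u^2}\big(2d\,uy_u-q(y)\big),
\end{align*}
where
$$S:=(m+2dy)(N+\beta)-nN,\qquad q(y):=d(d-1)y^2+2dmy+m(m-1).$$
On the model itself the left-hand side vanishes and $W=Z=u^2\eta^2$. This proves the formula, and also gives
\begin{equation}\label{ric}
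2d\,uy_u=q(y)-S/\eta^2.
\end{equation}

Put $s:=N/(N+\beta)>0$ and $Y:=m+2dy-ns$, so that $S=(N+\beta)Y$. We must show that $Y>0$. Since $us_u=2s(1-s)$, equation \eqref{ric} takes the form
\begin{equation}\label{Y}
uY_u=\Gamma(s)+\Big(h-\frac{N+\beta}{\eta^2}\Big)Y,\qquad\Gamma(s):=q\Big(\frac{ns-m}{2d}\Big)-2ns(1-s),
\end{equation}
where $h$ is a polynomial in $y$ and $s$. Expanding,
\begin{align*}
4d\,\Gamma(s)&=m\big((d-1)m-4d\big)+2n(nm-4d)s+n\big((d-1)n+8d\big)s^2\\
&=(d-1)(m^2+n^2s^2)+2m(n^2s-2d)+8dn\,s(s-1).
\end{align*}
Condition \eqref{dim} is equivalent to $(d-1)m\ge4d$, and then the first line is positive for all $s>0$. If $\mu\le0$, then $s\ge1$ and the second line is positive. So $\Gamma(s)>0$ in both cases.

For a horizon model, $y\to0$ and $s\to0$ as $u\to0$, for both factors. Hence $Y\to m>0$. For a ball model, $y$ is smooth up to $u_0$. At the centre both $W$ and $\Scal_{\Omega^2g}$ vanish, so $Y(u_0)=0$.

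In either case, if $Y$ were negative somewhere, there would be an interval $[u_2,u_3]$ with $u_2>0$, $Y(u_2)=0$ and $Y<0$ on $(u_2,u_3]$. There \eqref{Y} gives $uY_u\ge hY$ with $h$ bounded, contradicting Gronwall's inequality. Thus $Y\ge0$. By Lemma \ref{lim}$(i)$, this holds for the cone too. Finally, at an interior zero of $Y$, \eqref{Y} would give $Y_u>0$, which is impossible.
\end{proof}

\section{Comparison with the models}

In this section $(B,g,u)$ is a warped filling of $S^d(R)\times F$. No condition on the dimensions is needed.

For smooth functions $Z$ and $\tau$ of one variable, put
$$\psi:=Z(u)-W,\qquad T:=\big(\nabla\di u-\tau(u)\,\di u\otimes\di u\big)_0,\qquad\cL:=\Delta+\Big(\frac{m-2}u-2\tau\Big)\nabla_{\nabla u},$$
where the subscript $0$ denotes the trace-free part.

\begin{lemma}\label{boch}
On $\{u>0\}$ we have $\cL\psi=\Phi(u,W)-2|T|^2$, where $\Phi$ is the following polynomial in $W$:
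\begin{align*}
\Phi(u,W):={}&Z_{uu}W+Z_uf+\Big(\frac{m-2}u-2\tau\Big)Z_uW\\
&-\frac2n\big(f^2-2\tau Wf-d\tau^2W^2\big)+\frac{2W(\mu-(m-1)W)}{u^2}.
\end{align*}
\end{lemma}

\begin{proof}
The Bochner formula and \eqref{ein} give
$$\tfrac12\Delta W=|\nabla\di u|^2-\frac{m-2}{2u}\langle\di u,\di W\rangle-\frac{W(\mu-(m-1)W)}{u^2}.$$
By the definition of $T$,
$$|\nabla\di u|^2=|T|^2+\tau\langle\di u,\di W\rangle+\frac1n\big(f^2-2\tau Wf-d\tau^2W^2\big).$$
These two identities compute $\cL W$, and the first line of $\Phi$ is $\cL(Z(u))$.
\end{proof}

\begin{defn}
A model \emph{dominates} the filling if the domain of its profile contains $u(B)$ and $W\le Z(u)$ on $B$.
\end{defn}

If $\cH\ne\emptyset$, only horizon models can dominate.

\begin{lemma}\label{strong}
Suppose that a model dominates the filling, and let $\tau:=(u''-\xi u')/u'^2$, computed on the model and regarded as a function of $u$. Then one of the following holds:
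\begin{enumerate}
\item[$(i)$] $\psi$ and $T$ vanish identically;
\item[$(ii)$] $\psi>0$ on $\{u>0\}$, and $\psi\ge\vartheta u^2$ near $\cH$ for some $\vartheta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a ball model $\tau$ is smooth and even in $t$, hence smooth in $u$ up to $u_0$. On the model itself $\psi$ and $T$ vanish, so Lemma \ref{boch} gives $\Phi(u,Z(u))=0$. As $\Phi$ is quadratic in $W$, we obtain
\begin{equation}\label{lin}
\cL\psi-c\psi=-2|T|^2,\qquad c:=-\partial_W\Phi\big(u,\tfrac12(W+Z)\big).
\end{equation}
The coefficients are continuous on the connected set $\{u>0\}$. By the strong maximum principle, either $(i)$ holds or $\psi>0$ on this set.

Assume the latter, and let $\cH\ne\emptyset$. By parity, $W$ and $Z$ are $1+O(u^2)$ near $\cH$, while $f$, $Z_u$ and $\tau$ are $O(u)$. Hence $c=2(m-1)u^{-2}+O(1)$, and
$$(\cL-c)u^j=\big(j(j+m-3)-2(m-1)\big)u^{j-2}+O(u^j).$$
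In particular $(\cL-c)(u^2+u^3)=(m+2)u+O(u^2)$. Choose $\varepsilon$ so that this function and $c$ are positive on $\{0<u\le\varepsilon\}$. For small $\vartheta>0$, the function $\psi-\vartheta(u^2+u^3)$ vanishes on $\cH$ and is positive on $\{u=\varepsilon\}$. By \eqref{lin} it has no negative minimum in between, so it is non-negative.
\end{proof}

We now arrange the models in continuous one-parameter families. For $\mu\le0$ we use the ball models, ordered by $u_0$, and the flat models with given $u_1$, ordered by $\eta(0)$. For $\mu=m-1$ we use a single \emph{path}: first the horizon models with $\alpha_0$ increasing from $1-d$ to $\infty$, then the cone, then the ball models with $u_0$ increasing from $0$ to $\infty$. By Lemmas \ref{asy} and \ref{lim}, $\kappa_\infty$ is continuous along each family.

\begin{lemma}\label{open}
In each family the set of dominating models is closed, and every dominating model with $\kappa_\infty<\kappa$ lies in its interior.
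\end{lemma}

\begin{proof}
The inequality $W\le Z(u)$ passes to the limit. The only point to check is that the cone is not a limit of dominating models when $\cH\ne\emptyset$. This holds because $W\to1$ at $\cH$, whereas the profile of the cone tends to $\frac{m-1}{N-1}<1$ as $u\to0$.

Let a model with $\kappa_\infty<\kappa$ dominate. At infinity $\psi$ tends to $p(\kappa_\infty)-p(\kappa)>0$, so alternative $(ii)$ of Lemma \ref{strong} holds. For a ball model this forces $u_0<\min u$, since otherwise $\psi$ would vanish at a minimum of $u$. Moreover, $\psi$ has a positive lower bound on every set $\{u\ge\varepsilon\}$. By Lemma \ref{asy}$(ii)$, nearby models satisfy $W<Z(u)$ on this set. This suffices if $\cH=\emptyset$. Otherwise we use in addition that $\psi\ge\vartheta u^2$ near $\cH$, and that $(Z(u)-1)/u^2$ is continuous in $(\alpha_0,u)$ up to $u=0$.
\end{proof}

\begin{prop}\label{dom}
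There is a model with $\kappa_\infty=\kappa$ which dominates the filling. Given two warped fillings of $S^d(R)\times F$, the same model can be chosen for both.
\end{prop}

\begin{proof}
We first find a dominating model with $\kappa_\infty<\kappa$.

\medskip
{\bf Case 1: $\mu=m-1$.} We show that the first model on the path dominates, that is, $P\le1$. This is a variant of an estimate in \cite{csw}. We have $P=1$ on $\cH$, and $P\to p(\kappa)<p(1-d)=1$ at infinity. Suppose that $P$ has a maximum $C>1$, and apply Lemma \ref{boch} with $Z=u^2+C$ and $\tau=0$. At the maximum point $\cL\psi\ge0$, and $f=nu-b$ with $b:=(m-1)(C-1)/u>0$. Therefore
$$0\le\Phi=2f\Big(u-\frac fn\Big)-\frac{2Wb}u=-2b\Big(\frac bn+\frac Cu\Big),$$
a contradiction.

\medskip
{\bf Case 2: $\mu\le0$.} By Lemma \ref{inf}$(iii)$ we can fix $u_1\in(u_*,\min u]$. The flat models starting at $u_1$ solve the scalar equation
$$u\,(\eta^2)_u=2\big(N+\beta-H(u,\eta)\,\eta\big),$$
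so their profiles increase with $\eta(0)$. Since $p(0)>p(\kappa)$, those with $\eta(0)\ge1$ satisfy $W<Z(u)$ outside a fixed compact subset of $B$. The right-hand side above is at least $-C(1+\eta^2)$, so $Z\to\infty$ locally uniformly as $\eta(0)\to\infty$. Hence the flat models with large $\eta(0)$ dominate.

All flat models have $\kappa_\infty=0<\kappa$. By Lemma \ref{open}, all those starting at $u_1$ dominate, and each satisfies $\inf\psi>0$. Lemmas \ref{lim}$(ii)$ and \ref{asy}$(ii)$ now provide a dominating ball model with $\kappa_\infty<\kappa$.

\medskip
In both cases, follow the family from this model in the direction of increasing parameter. By Lemma \ref{lim}$(iii)$ there is a first model with $\kappa_\infty=\kappa$, and by Lemma \ref{open} it dominates. The starting model can be chosen to serve for two fillings at once, which proves the last statement.
\end{proof}

\section{Proof of Theorem \ref{main}}

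Let $(B,g,u)$ be a warped filling of $S^d(R)\times F$, and consider the model given by Proposition \ref{dom}. Since $\kappa_\infty=\kappa>0$, it has $k=1$ and $a/u\to R$.

If $\cH=\emptyset$, put $X:=\bar B$. Otherwise the model is a horizon model. We then let $X$ be the double of $\bar B$ along $\cH$, and extend $u$ to it as an odd function. In both cases
$$\hat g:=\Omega(u)^2g$$
is smooth in the interior of $X$. On the second half of the double it corresponds to the factor $\Omega_-$. By Lemma \ref{sign} and the inequality $W\le Z(u)$, its scalar curvature is non-negative.

\medskip
{\bf Claim A.} The metric $\hat g$ is scalar-flat.

{\it Proof of Claim A.} Near the sphere at infinity, $\hat g=(u\Omega)^2\bar g$. As $v\to0$, we have $u\Omega=\rho u/a\to1$. Since $u(\xi-\eta)=\delta v\to0$, we also have
$$-\frac{\di}{\di v}\log(u\Omega)=u(1-y)=\frac{u(\eta-\xi)}\eta+\frac u{a\eta}\longrightarrow\frac1R.$$
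So $\hat g$ is $C^1$ up to the boundary. By Lemma \ref{inf}$(i)$, this boundary component is a round sphere of radius $R$ with mean curvature $d/R$.

If $\cH\ne\emptyset$, put $R_-:=\rho(0)^2/R$. The same computation gives $u\Omega_-\to R_-/R$, with limit $-1/R$ for the logarithmic derivative above. The second boundary component is thus a round sphere of radius $R_-$ with mean curvature $-d/R_-$.

The metric $g_0:=(1+u^2)^{-1}g$ is $C^{2,\gamma}$ on $X$. Write $\hat g=\varphi^{4/(n-2)}g_0$, and let $L:=-\frac{4d}{n-2}\Delta_{g_0}+\Scal_{g_0}$ be the conformal Laplacian. Then $\varphi\in C^1(X)$ is positive and constant on each boundary component, and $L\varphi\ge0$ in the interior. As $L$ has a positive supersolution, it satisfies the maximum principle. Hence there is $\varphi_0\in C^{2,\gamma}(X)$ with
$$L\varphi_0=0,\qquad\varphi_0|_{\partial X}=\varphi|_{\partial X},\qquad0<\varphi_0\le\varphi.$$
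If $L\varphi$ does not vanish identically, then $\varphi_0<\varphi$ in the interior, and Hopf's lemma gives $\partial_\nu\varphi_0>\partial_\nu\varphi$ on all of $\partial X$. The scalar-flat metric $\varphi_0^{4/(n-2)}g_0$ then induces the same boundary metric as $\hat g$, with strictly larger mean curvature. This contradicts Proposition \ref{pmt}.\qed

\medskip
{\bf Claim B.} The model is not the cone, and $(B,g,u)$ is isometric to it.

{\it Proof of Claim B.} By Claim A and the positivity of $S$, the function $\psi$ vanishes near infinity. By Lemma \ref{strong}, $W=Z(u)$ and $T=0$ everywhere.

If the model were the cone, then $\cH$ would be empty and $u$ would have a critical point, whereas $Z>0$. For the same reason, $\cH\ne\emptyset$ if the model is a horizon model. If it is a ball model, then $\min u=u_0$.

Regard the coordinate $t$ of the model as a function of $u$, hence as a function on $B$. On $\{t>0\}$, the equations $W=Z(u)$, $\Delta u=f$ and $T=0$ give
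$$|\di t|=1,\qquad\nabla\di t=\xi\,(g-\di t^2).$$
Since $t$ is proper, its gradient flow identifies $\{t>0\}$ with $(0,\infty)\times\Sigma$, with metric $\di t^2+a^2g_\Sigma$ for a fixed metric $g_\Sigma$. The metrics $(a/u)^2g_\Sigma$ converge to the round metric of radius $R$ and $a/u\to R$, so $(\Sigma,g_\Sigma)$ is the unit sphere.

For a horizon model, the identification extends to $t=0$. For a ball model, $\nabla\di u=\frac fn g$ is positive definite on $\{t=0\}$, so this set is finite and $B$ is the metric completion of $\{t>0\}$. In both cases the filling is the model.\qed

\medskip
Thus every warped filling is rotationally symmetric. By the last statement of Proposition \ref{dom}, there is at most one for each $R$. It remains to determine which radii occur. By Lemma \ref{asy}$(iii)$ and the uniqueness just proved, $\kappa_\infty$ is injective on the ball models and on the horizon models with $\alpha_0>0$. It is therefore strictly monotone on each of these two families.

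If $\mu\le0$, Lemma \ref{lim}$(ii)$ and $(iii)$ show that $\kappa_\infty$ maps the ball models onto $(0,\infty)$. This proves $(i)$.

If $\mu=m-1$, then $\kappa_\infty$ vanishes for $\alpha_0=0$, equals $m-1$ on the cone, and tends to $\infty$ with $u_0$. So the horizon models with $\alpha_0>0$ realize exactly the values in $(0,m-1)$, and the ball models exactly those in $(m-1,\infty)$. Since $\kappa=m-1$ means $R=R_c$, this proves $(ii)$.\qed

\begin{remark}\label{small}
Let $\mu=m-1$ and let $d,m\ge2$ be arbitrary. Condition \eqref{dim} was used only to ensure that $\Gamma(s)>0$ along the model of Proposition \ref{dom}. As $R\to0$, this model is a ball model with $u_0\to\infty$, so $s\to1$ uniformly along it. Since $\Gamma(1)>0$ in all dimensions, $S^d(R)\times F$ has exactly one warped filling for all sufficiently small $R$, and this filling is rotationally symmetric.
\end{remark}

\end{document}
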